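# Solving QCD evolution equations at fixed $x$ with Markovian Monte Carlo in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markovian Monte Carlo (MMC) solves the QCD evolution equations by filling histograms, and the number of events it needs grows like a power of $1/x$. We remove this growth by modifying the veto algorithm: both outcomes of every veto decision are kept, and partons falling into the same cell of $\ln x$ are merged. The new algorithm returns a cascade with predefined final flavour and $x$, and a weight whose mean is exactly the parton distribution at that point. It uses only values of the kernels and of the starting distributions. We treat DGLAP and rapidity-ordered, CCFM-like kernels with any number of quark–gluon transitions. For $x\le 1/2$ we prove that every weight can be kept below $(1+\eta)^2$ times the mean, at a cost polynomial in $\ln(1/x)$, in the logarithmic size of the phase space and in $1/\eta$. Exactly distributed unweighted cascades follow at the same cost. The results are analytical, and no numerical tests are reported.

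## 1 Introduction

A Monte Carlo (MC) solution of the evolution equations for parton distribution functions (PDFs) provides the whole emission history together with the PDF. Golec-Biernat, Jadach, Płaczek and Skrzypek [1] formulated three MMC algorithms for kernels ranging from DGLAP [2] to a rapidity-ordered evolution of the CCFM type [3]. They reached a precision of about $0.2\%$ with some $10^{10}$ events. Forward MC evolution has since been carried to higher orders [4] and underlies the Parton Branching method [5], recently at NNLO [6].

In these algorithms the final flavour and momentum fraction are random. The PDF is read from a histogram, and at small $x$ very few events reach a given bin. Two remedies are known.

Backward evolution [7] starts from the final parton, but needs the solution of the evolution equation as an input. That solution must have the same kernels and cut-offs as the shower, or the cascades are distorted [8, 9].

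The constrained MC (CMC) [10, 11] needs no external solution. It imposes the constraint on pure bremsstrahlung segments and passes the quark–gluon transitions to an adaptive generator, relying on their being few. Its efficiency was established numerically. We know of no bound on its weights or its cost as $x$ decreases or the evolution time grows.

Can a Monte Carlo solve the equation internally, at a fixed final state, with a guaranteed efficiency? We show that it can, for all the kernels of [1]. The power of $1/x$ in the cost is replaced by a power of $\ln(1/x)$, there is no binning error, and the events can be unweighted exactly. The precise statement is in Section 4.3. To our knowledge it is the first guarantee of this kind for MC evolution of PDFs.

Several ingredients are borrowed. Weighted veto steps are standard [12], and resampling was introduced into showers in [13]. Keeping one random representative per cell is Chen's heuristic sampling [14], which is close to the weighted ensemble method [15]. Section 5.3 follows the spirit of Dyer's comparison of a knapsack with its relaxation [16]. Mixtures of exponential tilts, used in Section 6.3, go back to [17]. Exact polynomial-time samplers built from particle ensembles exist for discrete-time models with suitable mixing [18, 19]. A parton cascade does not mix, because $x$ changes in one direction only, so we derive the necessary bounds directly from the QCD kernels.

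The plan is the following. Section 2 gives the evolution equation and its iterative solution, and Section 3 describes the algorithm. Section 4 specifies the kernels and states the main result. Section 5 derives bounds on the solution, from which Section 6 obtains the precision and the cost. Section 7 is a summary.

## 2 General evolution equations

### 2.1 Emission variable

We start from the equation of [1],

$$
\partial_tD_f(t,x)=\sum_{f'}\int_x^1du\,\mathcal K^R_{ff'}(t,x,u)D_{f'}(t,u)-\mathcal K^v_f(t,x)D_f(t,x). \tag{1}
$$

The momentum sum rule fixes the virtual part:

$$
\mathcal K^v_f(t,x)=\sum_{f'}\int_0^x dx'\,\frac{x'}{x}\,\mathcal K^R_{f'f}(t,x',x).
$$

The evolution runs from $t=\tau$ to $t=T$. The final parton has predefined flavour $f_*$ and momentum fraction $X$. We put

$$
F_f=xD_f,\qquad F^{\rm in}_f(x)=F_f(\tau,x),\qquad F_*=F_{f_*}(T,X),\qquad Y=\ln(1/X),
$$

and $F=0$ for $x\ge1$.

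An emission is described by a variable $s$, defined by

$$
u=x+x^\sigma e^{s},\qquad \sigma\in\{0,1\}. \tag{2}
$$

We choose $\sigma$ so that the infrared cut-off reads $s\ge s_{\min}(t)$, with no dependence on $x$. The real emission rate per unit $s$ is

$$
r_{ff'}(t,s,x)=\frac xu\,(u-x)\,\mathcal K^R_{ff'}(t,x,u).
$$

Let $-\ell$ be a lower bound on $s_{\min}$. For $x\ge X$, the condition $u<1$ implies $s<Y$. All relevant emissions $p=(t,s)$ therefore lie in the rectangle

$$
\Omega=[\tau,T]\times[-\ell,Y],\qquad\text{whose height is}\qquad S=\ell+Y .
$$

We write the virtual part as an integral over the same range, $\mathcal K^v_f(t,x)=\int_{-\ell}^Yds\,q_f(t,s,x)$ with $q\ge0$. For $x\ge X$, eq. (1) becomes

$$
\partial_tF=\int_{-\ell}^{Y}ds\,\mathbf A_{(t,s)}F,\qquad
(\mathbf A_pG)_f(x)=\sum_{f'}r_{ff'}(p,x)G_{f'}(u)-q_f(p,x)G_f(x). \tag{3}
$$

### 2.2 Iterative solution

We number the emissions starting from the hard end. A cascade $\gamma$ attached to $(t,f,x)=(t_0,f_0,x_0)$ is a list $(t_i,s_i,f_i)$, $i=1,\dots,n$, with

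$$
t_0>t_1>\dots>t_n>t_{n+1}\equiv\tau,\qquad x_i=x_{i-1}+x_{i-1}^\sigma e^{s_i}.
$$

Let $\int d\gamma$ denote the sum over $n$ and the flavours, together with the integral over all $t_i$ and $s_i$. Resumming the virtual part as in [1] gives

$$
F_f(t,x)=\int d\gamma\,w(\gamma)\,F^{\rm in}_{f_n}(x_n),\qquad
w(\gamma)=\prod_{i=1}^nr_{f_{i-1}f_i}(t_i,s_i,x_{i-1})\prod_{i=0}^ne^{-\Phi_i}. \tag{4}
$$

Here $\Phi_i=\int_{t_{i+1}}^{t_i}dt'\,\mathcal K^v_{f_i}(t',x_i)$ are the Sudakov exponents.

For cascades attached to $(T,f_*,X)$, the normalized integrand

$$
\pi(d\gamma)=\frac{1}{F_*}\,w(\gamma)F^{\rm in}_{f_n}(x_n)\,d\gamma \tag{5}
$$

is the distribution of an ordinary MMC event conditioned on its final state. Our task is to compute $F_*$ and to generate $\pi$.

## 3 Markovian MC algorithm with merging

### 3.1 The algorithm

There are two technical parameters: a density of trial emissions $N>\sup q$ and a cell width $h$. A *cell* consists of one flavour and one interval $jh\le\ln(x/X)<(j+1)h$. The algorithm carries a population with at most one parton per cell. Each parton has a flavour $f$, an unrounded fraction $x$, a weight $W$ and a history.

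1. Generate trial emissions $p=(t,s)$ as a Poisson process of density $N$ on $\Omega$. Start with one parton $(f_*,X)$ of weight 1. Apply steps 2 and 3 to each trial, in order of decreasing $t$.
2. *Branching.* Replace every parton by the following copies:
   - a vetoed copy $(f,x)$ of weight $W[1-q_f(p,x)/N]$;
   - for each $f'$, an emitting copy $(f',u)$ of weight $Wr_{ff'}(p,x)/N$, with $(t,s,f')$ appended to its history.

   Discard copies with zero weight or with $u\ge1$.
3. *Merging.* In each occupied cell, choose one parton with probability proportional to its weight. Give it the total weight of the cell and delete the others.
4. After the last trial, multiply every weight by $F^{\rm in}_f(x)$. Return the total weight $\widehat W$ and one history $\hat\gamma$, chosen with probability proportional to its weight.

No evolved PDF and no form-factor is evaluated.

We count as one operation an arithmetic step, an elementary function, a uniform random number, or an evaluation of $r$, $q$ or $F^{\rm in}$. Histories are stored by pointers. For a fixed number of flavours, a run takes on average $O\big(N|\Omega|(1+Y/h)\big)$ operations.

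### 3.2 Absence of bias

For any $N$, $h$ and any bounded observable $H$ of the cascade,

$$
\mathbb E\big[\widehat W\,H(\hat\gamma)\big]=F_*\int\pi(d\gamma)H(\gamma). \tag{6}
$$

To prove this, first fix the trials. Merging preserves the mean of any weighted sum over the population, and branching is linear in the weights. The conditional mean is therefore the same as without merging. It is a sum over all subsets $\{p_1,\dots,p_n\}$ of the trials, and over flavours, of

$$
N^{-n}\prod_{i=1}^nr_{f_{i-1}f_i}(p_i,x_{i-1})\prod_{p\ \text{vetoed}}\Big(1-\frac{q(p)}N\Big)\,F^{\rm in}_{f_n}(x_n)H(\gamma).
$$

Here $q(p)$ is evaluated with the flavour and fraction that $\gamma$ has at the time of $p$.

Now average over the trials. By the multivariate Mecke formula [20], the sum over subsets becomes $N^n\int\prod dp_i$ over ordered times, and the vetoed trials again form a Poisson process of density $N$. The mean of the product over vetoed trials is $\exp(-\int_\Omega q)=\prod_ie^{-\Phi_i}$. This reproduces eq. (4) with $H$ inserted, and proves (6).

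The cells thus affect only the variance. Bounding it requires the explicit kernels.

## 4 Kernels and form-factors

### 4.1 Three types of kernels

The kernels of [1] are $\mathcal K^R_{ff'}=(\alpha_{ff'}/\pi)\,u^{-1}P^{(0)}_{ff'}(z)$ above the cut-off, with $z=x/u$. The coupling is the one-loop $\alpha_S$, with its Landau pole at $\Lambda_0$.

| Case | Argument of $\alpha_S$ | Cut-off | $\sigma$ | $s_{\min}(t)$ | $\ell$ |
|---|---|---|---|---|---|
| (A) | $Q_0e^t$ | $1-z\ge\epsilon$ | 1 | $-\ln(1/\epsilon-1)$ | $\ln(1/\epsilon)$ |
| (B′) | $(1-z)e^t$ | $(1-z)e^t\ge\lambda$ | 1 | $-\ln(e^t/\lambda-1)$ | $T-\ln\lambda$ |
| (C′) | $(u-x)e^t$ | $(u-x)e^t\ge\lambda$ | 0 | $\ln\lambda-t$ | $T-\ln\lambda$ |

Cases (B) and (C) differ from (B′) and (C′) only in using $\alpha_S(e^t)$ for flavour-changing emissions.

In case (A) we assume $Q_0e^\tau>\Lambda_0$ and $\epsilon\le e^{\tau-T}$. In the other cases we assume $e^\tau\ge\lambda>\Lambda_0$. We also take $T\ge\tau+1$ and $X\le1/2$, so that

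$$
1\le T-\tau\le\ell,\qquad Y\ge\ln2 .
$$

The real rates are

$$
r_{ff'}=\frac{\alpha_{ff'}}{\pi}\,\hat P_{ff'}(z)\,\theta_{s\ge s_{\min}(t)}\,\min(1,1/u),\qquad \hat P=z(1-z)P^{(0)} . \tag{7}
$$

The last factor equals 1 in the physical region. It defines a convenient continuation to $u>1$. The non-zero polynomials $\hat P$ are

$$
\begin{aligned}
\hat P_{GG}&=2C_A(1-z+z^2)^2, & \hat P_{qq}&=C_Fz(1+z^2),\\
\hat P_{Gq}&=C_F(1-z)[1+(1-z)^2], & \hat P_{qG}&=T_Rz(1-z)[z^2+(1-z)^2].
\end{aligned}
$$

The virtual part is

$$
\mathcal K^v_f=\sum_{f'}\int_0^\vartheta d\zeta\,\frac{\alpha_{f'f}}{\pi}\hat P_{f'f}(z),\qquad \zeta=-\ln(1-z),
$$

where $x$ is now the fraction before the emission. The upper limit $\vartheta$ is $\ell$ in case (A), $t-\ln\lambda$ in cases (B, B′), and $\max(0,t+\ln x-\ln\lambda)$ in cases (C, C′). We define $q$ by the substitution $\zeta=\vartheta\,(s+\ell)/S$. For $x>1$ we set $q_f(p,x)=q_f(p,1)$.

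### 4.2 Properties used in the proof

From now on $c$ denotes a positive constant that depends only on the number of flavours, the largest value of the coupling and the constants in (8) below. It may change from line to line. We use only three properties of the kernels.

**(P1)** Each $r_{ff'}$ either vanishes identically or is positive exactly for $s\ge s_{\min}(t)$. In that region $r\le c\min(1,1/u)$, and $\ln r$ is Lipschitz in $(t,s,\ln x)$ with constant $c$.

**(P2)** The function $s_{\min}$ is convex and non-increasing. It obeys $-\ell\le s_{\min}(T)\le1-\ell$ and $|s_{\min}'(t)|\le1+1/(t-\tau)$.

**(P3)** We have $0\le q\le c\,\ell/S$, and $q$ is Lipschitz in $(t,s,\ln x)$ with constant $c$.

For (P1), note that each $\hat P$ is a product of powers of $z$ and $1-z$ and of a polynomial that is positive on $[0,1]$. Both $\ln z$ and $\ln(1-z)$ are Lipschitz in $\ln[(1-z)/z]=s-(1-\sigma)\ln x$. The function $\ln u$ has Lipschitz constant 1 in each of $s$ and $\ln x$. The argument of $\alpha_S$ stays away from the pole.

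Property (P2) follows from the table and from $1/(1-e^{-y})\le1+1/y$. Property (P3) holds because $\vartheta\le\ell$ is Lipschitz and the $\zeta$-integrand is bounded and Lipschitz.

### 4.3 Starting distributions and the main result

We assume that $F^{\rm in}_f$ is locally Lipschitz and vanishes for $x\ge1$. For some $0\le\omega<1$ and $b\ge1$, all flavours and $0<x<1$, we require

$$
c^{-1}x^{-\omega}(1-x)^b\le F^{\rm in}_f(x)\le c\,x^{-\omega},\qquad |x\,\partial_xF^{\rm in}_f(x)|\le c\,x^{-\omega}. \tag{8}
$$

This covers the usual valence-plus-sea parametrizations in which the gluon and all sea components share the leading small-$x$ power.

**Main result.** *Take any of the kernels (A), (B), (B′), (C), (C′) under the assumptions of Section 4.1, and an input obeying (8). Let $0<\eta\le1/8$. There is an algorithm with mean cost at most $c\,(S/\eta)^k$, where $k$ depends only on $b$, which returns a cascade attached to $(T,f_*,X)$ and a weight $\widetilde W$ with these properties:*

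1. *The pair obeys eq. (6). In particular $\mathbb E\widetilde W=XD_{f_*}(T,X)=F_*$.*
2. *In every run $\widetilde W\le(1+\eta)^2F_*$. Hence $\operatorname{Var}\widetilde W\le3\eta F_*^2$.*
3. *After one pilot run, rejection gives independent unweighted cascades with exactly the distribution $\pi$. Its efficiency is at least $1-4\eta$.*

*The algorithm evaluates only the kernels and the starting distributions.*

## 5 Bounds on the solution

The solution $F$ vanishes at $x=1$ and has kinematic thresholds, so its logarithmic derivatives are hard to control. We therefore measure errors against an auxiliary function, which appears only in the proof:

$$
g_f(t,x)=\int d\gamma\,w(\gamma)\,g^{\rm in}(x_n),\qquad
g^{\rm in}(x)=\begin{cases}x^{-\omega},&x\le1,\\ x^{-\nu},&x\ge1.\end{cases} \tag{9}
$$

The exponent $\nu\ge2S$ is fixed in Section 5.3, and the constants $c$ do not depend on it. We put $g_*=g_{f_*}(T,X)$.

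The function $g$ solves the evolution equation with $s$ unrestricted from above. Hence

$$
F\le cg,\qquad \partial_tg\ge\int_{-\ell}^Yds\,\mathbf A_{(t,s)}g . \tag{10}
$$

Throughout we take $x\ge X$. The letter $K$ denotes a bound of the form $cS^k$, with $k$ depending only on $b$. Like $c$, it may change from line to line.

### 5.1 Number of emissions

By (P1) and (P2), the total real rate $\sum_{f'}\int ds\,r_{ff'}$ is at most $cS$. For $\sigma=0$ it is at most $c\ell$. By (P3), $\mathcal K^v\le c\ell$.

Let $\langle\cdot\rangle$ denote the average with the normalized integrand of (9). Since $g^{\rm in}$ is non-increasing, dropping the Sudakov factors gives

$$
\int d\gamma\,e^nw\,g^{\rm in}(x_n)\le g^{\rm in}(x)\,e^{cS(t-\tau)} .
$$

The term $n=0$ gives $g_f(t,x)\ge g^{\rm in}(x)e^{-cS(t-\tau)}$. Therefore $\langle e^n\rangle\le e^\kappa$ with $\kappa=cS(t-\tau)$, and

$$
\langle n^2\rangle\le c\,\kappa(1+\kappa)\le cS^3(t-\tau). \tag{11}
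$$

For $\kappa\le1$ this follows from $n^2\le c(e^n-1)$. For $\kappa>1$ it follows because $n>\kappa+j$ has probability at most $e^{-j}$.

At the point $(T,f_*,X)$ we need a sharper estimate:

$$
\int d\gamma\,e^nw\,g^{\rm in}(x_n)\le X^{-\omega}\exp\big[c(\ell^2+\sigma\sqrt{\ell Y})\big]. \tag{12}
$$

For $\sigma=0$ it follows from the rate bound $c\ell$. For $\sigma=1$, put $\varrho=\sqrt{\ell/Y}\le\nu$. Then

$$
g^{\rm in}(x_n)\le X^{-\omega}x_n^{-\varrho}=X^{-\omega}e^{\varrho Y}\prod_i(1+e^{s_i})^{-\varrho},\qquad
\int_{-\ell}^\infty\frac{ds}{(1+e^s)^{\varrho}}\le\ell+\frac1\varrho .
$$

Summing over $n$ gives the exponent $\varrho Y+c\ell(\ell+1/\varrho)$, which proves (12).

The term $n=0$ of eq. (4) gives

$$
F_*\ge X^{-\omega}e^{-c\ell^2}. \tag{13}
$$

Combining (12) and (13), we obtain

$$
\int d\gamma\,e^nw\,g^{\rm in}(x_n)\le e^{n_*}F_*,\qquad n_*=c\big(\ell^2+\sigma\sqrt{\ell Y}\big)\le cS^2 . \tag{14}
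$$

### 5.2 Small deformations of a cascade

Move each of $\ln x_0$, $t_0,\dots,t_n$ and $s_1,\dots,s_n$ by at most $\delta$. Keep the flavours, the time ordering and the conditions $s_i\ge s_{\min}(t_i)$. Denote the new quantities by primes. Then

$$
|\ln x_i'-\ln x_i|\le(n+1)\delta,\qquad |\ln w'-\ln w|\le c\,(n+1)(n+S^2)\,\delta . \tag{15}
$$

The first bound follows from eq. (2) by induction. For the second, (P1) shows that each of the $n$ factors $r$ changes its logarithm by at most $c(n+1)\delta$. By (P3), both $\mathcal K^v$ and its Lipschitz constant in $\ln x$ are at most $cS$. The total time is at most $S$, so $\sum_i\Phi_i$ changes by at most $cS^2(n+1)\delta$.

### 5.3 Comparison of $g$ with $F$

We show that, for $\nu=cS^9$ with a sufficiently large constant,

$$
g_*\le c\,S^{7b}F_* . \tag{16}
$$

Suppose first that $Y^\sigma/(4n_*)<e^{2-\ell}$. Since $n_*/Y^\sigma\le c\ell^2$, this gives $e^\ell\le c\ell^2$, so $\ell\le c$. The same inequality then reads $Y^\sigma\le c(1+\sigma\sqrt Y)$, so $\sigma Y\le c$. Thus $n_*\le c$, and (16) follows from (14). We may therefore assume

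$$
\frac{Y^\sigma}{4n_*}\ge e^{2-\ell}. \tag{17}
$$

Let $d=1/(cS^7)\le1$, with a constant chosen below. We cover the cascades in $g_*$ by four classes.

*(i) Cascades with $n>n_*$.* By (14), they contribute at most $F_*$.

*(ii) Cascades with $x_n\le3/4$.* Here $g^{\rm in}\le cF^{\rm in}$, so they contribute at most $cF_*$.

*(iii) Cascades with $x_n>e^d$.* They contribute at most $e^{-\nu d}\int d\gamma\,w\le e^{-\nu d+cS^2}$. By (13), this is below $F_*$ once $\nu d\ge cS^2$. This condition fixes $\nu$.

*(iv) Cascades with $n\le n_*$ and $3/4<x_n\le e^d$.* We contract all emissions towards the soft corner of the phase space:

$$
t_i'=t_i+a(T-t_i),\qquad s_i'=s_i-a\,[s_i-s_{\min}(T)],\qquad a=S^{-5}. \tag{18}
$$

The map is one-to-one and preserves the time ordering. It respects the cut-off, because the region $s\ge s_{\min}(t)$ is convex. Its Jacobian is $(1-a)^{2n}\ge1/c$.

In this class $s_i\le Y+1$, so (15) applies with $\delta=2aS$. Since $n\le cS^2$, it gives $w\le cw'$.

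We now show that the contraction moves $x_n$ safely below 1. No $s_i$ increases. Let $s_j$ be the largest of them.

- For $\sigma=0$ we have $\sum_ie^{s_i}=x_n-X\ge1/4$.
- For $\sigma=1$ we have $\sum_ie^{s_i}\ge\sum_i\ln(1+e^{s_i})=\ln(x_n/X)\ge Y/2$.

In both cases $e^{s_j}\ge Y^\sigma/(4n_*)$. By (17) and (P2), $s_j\ge s_{\min}(T)+1$, so $s_j$ decreases by at least $a$.

For $\sigma=0$ this lowers $x_n\le e$ by at least $e^{s_j}(1-e^{-a})$. For $\sigma=1$ it lowers $\ln x_n$ by at least $\tfrac12a\min(1,e^{s_j-1})$. In either case $\ln x_n$ drops by at least $a/(cn_*)\ge1/(cS^7)$. We choose $d$ so that this drop is at least $2d$.

Then $x_n'\le e^{-d}$, and (8) gives $F^{\rm in}_{f_n}(x_n')\ge d^b/c$. On the other hand $g^{\rm in}(x_n)\le2$. Changing variables to the primed cascade, class (iv) contributes at most $c\,d^{-b}F_*$. This completes the proof of (16).

### 5.4 Regularity of the solution

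For $\tau<t\le T$, $x\ge X$ and all $s$, $f$, $f'$, we claim

$$
|\partial_{\ln x}g|,\ |\partial_{\ln x}F|,\ |\partial_tg|,\ |\partial_tF|\ \le Kg,\qquad
r_{ff'}(t,s,x)\,g_{f'}(t,u)\le Kg_f(t,x). \tag{19}
$$

The bounds on derivatives are understood almost everywhere.

*Derivatives in $x$.* The integration domain in (4) and (9) does not depend on $x$, which is the reason for using the variable $s$. By (8) and (15), the $\ln x$-derivative of either integrand is at most

$$
c\,(n+1)(n+S^2+\nu)\,w\,g^{\rm in}(x_n).
$$

Integrating and using (11) proves the first two bounds.

*Derivatives in $t$.* For $0<a\le1/2$, compress the cascade towards the starting time:

$$
t_i'=\tau+(1-a)(t_i-\tau)\quad(0\le i\le n),\qquad s_i'=s_i+3a\ell\quad(1\le i\le n) .
$$

By (P2),

$$
s_{\min}(t_i')-s_{\min}(t_i)\le a(t_i-\tau)+\frac a{1-a}\le3a\ell ,
$$

so the cut-off is respected. The map is one-to-one into the cascades attached to $(t',f,x)$, where $t'=t_0'$. Its Jacobian is $(1-a)^n$.

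For $n\ge1$, eq. (15) shows that the integrand of (9), including the Jacobian, is multiplied by at least $e^{-Kan^2}$. For $n=0$ it does not decrease. Jensen's inequality and (11) give

$$
\frac{g_f(t',x)}{g_f(t,x)}\ge e^{-Ka\langle n^2\rangle}\ge e^{-Ka(t-\tau)}=e^{-K(t-t')}.
$$

Hence $\partial_tg\le Kg$. The evolution equation for $g$, whose right-hand side is continuous in $t$, now gives

$$
\sum_{f'}\int ds\,r_{ff'}\,g_{f'}(t,u)=\partial_tg_f+\mathcal K^v_fg_f\le Kg_f(t,x). \tag{20}
$$

Together with $F\le cg$ and $\mathcal K^v\le c\ell$, this proves both bounds on the time derivatives.

*The last bound.* On $s\ge s_{\min}(t)$, the logarithm of each non-zero integrand in (20) is Lipschitz in $s$ with a constant $K$. Its value at $s$ is therefore at most $eK$ times its integral over $[s,s+1/K]$. Equation (20) bounds this integral, which completes the proof of (19).

## 6 Precision and cost

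For a function $G$ of flavour and fraction, let $[G]=\sum WG_f(x)$, summed over the current population.

### 6.1 Variance of the basic algorithm

We first show that the algorithm of Section 3 obeys

$$
\operatorname{Var}\widehat W\le K\Big(\frac1N+h^2\Big)F_*^2 \tag{21}
$$

once $N$ and $1/h$ exceed a suitable $K$.

Follow $Z^F=[F(t)]$ and $Z^g=[g(t)]$ as $t$ decreases from $T$ to $\tau$. They start at $F_*$ and $g_*$, and $Z^F$ ends at $\widehat W$.

Branching at $p$ adds $[\mathbf A_pF]/N$ to $Z^F$. It adds at most $[\mathbf A_pg]/N$ to $Z^g$, because copies with $u\ge1$ are discarded. Merging adds terms of mean zero. Trials have density $N$, so eqs. (3) and (10) show that $Z^F$ is a martingale and $Z^g$ is a supermartingale.

By (19), branching changes either quantity by at most $KZ^g/N$ in absolute value.

For merging, consider a cell of total weight $W_c$, of which $W_c'$ was emitted into it at the present trial. The remaining weight, if any, belongs to a single vetoed copy. An emitting copy wins the draw with probability $W_c'/W_c$.

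Across the cell, $F$ and $g$ vary by at most $Khg_c$, where $g_c$ is the value of $g$ at any point of the cell. The draw therefore has variance at most $Kh^2W_cW_c'g_c^2$. Different cells are independent, and (19) gives

$$
\sum_cW_c'g_c\le \frac KN Z^g,\qquad W_cg_c\le KZ^g .
$$

The mean square jump of either process at a trial is thus at most $K(N^{-2}+h^2N^{-1})(Z^g)^2$.

Trials arrive at the rate $NS$. Gronwall's inequality gives $\mathbb E(Z^g)^2\le e\,g_*^2$ at all times, provided $K(1/N+h^2)\le1$. Summing the mean square jumps of $Z^F$ gives $\operatorname{Var}\widehat W\le K(1/N+h^2)g_*^2$. With (16), this proves (21).

Averaging independent runs therefore gives $F_*$ with relative standard error $\xi$ in $K/\xi^2$ operations.

### 6.2 Evenly spread trials

Exact unweighting needs a bound that holds in every run. Divide $\Omega$ into $J\times J$ congruent boxes, and let $\bar m=N|\Omega|/J^2$. Call a set of trials *regular* if every box contains between $(1-1/J)\bar m$ and $(1+1/J)\bar m$ of them.

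Let $N$ and $J$ exceed a suitable $K$, and let $h=1/(NJ)$. We show that for a regular set, whatever the outcome of the merging,

$$
|\widehat W-F_*|\le\frac KJ\,F_* . \tag{22}
$$

In this subsection $\mathcal O(y)$ denotes a quantity of absolute value at most $Ky$.

Consider one time slice $[t_-,t_+]$ of the grid. It contains at most $2NS^2/J$ trials. The subscripts $+$ and $-$ on $[\,\cdot\,]$ refer to the population before and after the slice is processed. Put $\hat g=g(t_+)$. By (19), $g$ stays within a factor $e$ of $\hat g$ in the slice. Let $G(t)$ be either $F(t)$ or $g(t)$, and put $G_-=G(t_-)$.

*The population changes slowly.* Suppose that $|\Psi|$ and $|\partial_{\ln x}\Psi|$ are at most $K\hat g$. By (19), (P1) and (P3), this holds for $\hat g$, for $G_-$, and for $\mathbf A_pG_-$ with $p$ in the slice.

Branching changes $[\Psi]$ by $\mathcal O(1/N)[\hat g]$, and merging changes it by $\mathcal O(h)[\hat g]$. Taking $\Psi=\hat g$ shows that $[\hat g]\le2[\hat g]_+$ throughout the slice. It follows that each $[\Psi]$ stays within $\mathcal O(1/J)[\hat g]_+$ of $[\Psi]_+$.

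A trial $p$ changes $[G_-]$ by $[\mathbf A_pG_-]/N+\mathcal O(h)[\hat g]_+$. We sum over the slice and replace the current population by the initial one:

$$
[G_-]_--[G_-]_+=\frac1N\sum_p[\mathbf A_pG_-]_++\mathcal O(J^{-2})[\hat g]_+ . \tag{23}
$$

For $G=g$ the equality is replaced by $\le$.

*The sum is a Riemann sum.* In a box that does not meet the curve $s=s_{\min}(t)$, eq. (19), (P1) and (P3) give

$$
\mathbf A_pG_--\mathbf A_{(t,s)}G(t)=\mathcal O(1/J)\,\hat g
$$

for all $p$ and $(t,s)$ in the box. By regularity, the sum $N^{-1}\sum_p\mathbf A_pG_-$ over that box equals $\int dt\,ds\,\mathbf A_{(t,s)}G(t)$ up to $\mathcal O(J^{-3})\hat g$. For a box that meets the curve, the error is $\mathcal O(J^{-2})\hat g$.

Let $j$ be the number of boxes in the slice that meet the curve. Using (3) and (10) in (23), we find

$$
\begin{aligned}
[F(t_-)]_-&=[F(t_+)]_++\mathcal O\big((1+j)J^{-2}\big)[g(t_+)]_+,\\
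[g(t_-)]_-&\le\big(1+K(1+j)J^{-2}\big)[g(t_+)]_+ .
\end{aligned}
$$

A monotone curve meets at most $3J$ boxes, so $1+j$ sums to at most $4J$ over all slices. The second line then keeps $[g]$ below $e\,g_*$ at all slice boundaries. The first line gives $|\widehat W-F_*|\le Kg_*/J$. With (16), this proves (22).

We now fix $J=\lceil K/\eta\rceil$, so that the right-hand side of (22) is at most $\eta F_*$.

### 6.3 Bounded weights and unweighted events

Irregular sets are rare, but they cannot be dropped without a bias. We generate them more often and reduce their weight accordingly.

Let $M$ be the total number of trials. Each trial multiplies the total weight by at most $1+c/N$. By (8) and (13), there is a constant $c_1$ such that every set obeys

$$
\widehat W\le e^{c_1(M/N+S^2)}F_* . \tag{24}
$$

With $m$ the number of trials in a box, define

$$
B=1+\sum_{\rm boxes}\ \sum_\pm\exp\Big\{c_1\Big(\frac MN+S^2\Big)+\frac{\pm(m-\bar m)-\bar m/J}{4J}\Big\}. \tag{25}
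$$

For an irregular set, at least one of these terms exceeds the exponential in (24). Combining this with (22), we have for every set

$$
\widehat W\le(1+\eta)BF_* . \tag{26}
$$

The box counts are independent Poisson variables, with $\mathbb Ee^{ym}=e^{\bar m(e^y-1)}$. Take $N\ge2c_1$, and use $e^y\le1+y+y^2$ for $|y|\le1$. The logarithm of the mean of each exponential in (25) is then at most

$$
c_1S^2+2c_1|\Omega|+\bar m\Big(\frac1{8J^2}-\frac1{4J^2}\Big)\le3c_1S^2-\frac{\bar m}{8J^2}.
$$

Since $|\Omega|\ge1$, the choice

$$
N\ge8J^4\big[3c_1S^2+\ln(2J^2/\eta)\big] \tag{27}
$$

ensures $\bar B\equiv\mathbb EB\le1+\eta$.

We now generate the trials from the Poisson distribution multiplied by $B/\bar B$. This is a mixture with $2J^2+1$ branches, whose probabilities are known in closed form. One branch is the original Poisson process. In each of the others the density is multiplied by $e^{c_1/N}$ everywhere, and by a further factor $e^{\pm1/(4J)}$ in one box.

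We run the algorithm of Section 3 on these trials and return $\hat\gamma$ with the weight

$$
\widetilde W=\widehat W\,\bar B/B .
$$

This reweighting preserves eq. (6), which proves statement 1 of the main result.

Equation (26) gives $\widetilde W\le(1+\eta)^2F_*$. Consequently $\mathbb E\widetilde W^2\le(1+\eta)^2F_*^2$, which proves statement 2.

For statement 3, make one pilot run with $\lceil\bar m\rceil$ trials placed at random in every box. This set is regular, because $\bar m\ge J$. Its total weight $\widehat F$ lies between $(1-\eta)F_*$ and $(1+\eta)F_*$. Therefore

$$
W_{\max}=\frac{(1+\eta)^2}{1-\eta}\,\widehat F
$$

is a true upper bound on $\widetilde W$. Accept each subsequent event with probability $\widetilde W/W_{\max}$. By (6), the accepted cascades have the distribution $\pi$ for every value of $\widehat F$, so they are also independent. The efficiency is

$$
\frac{F_*}{W_{\max}}\ge\frac{1-\eta}{(1+\eta)^3}\ge1-4\eta .
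$$

Finally, $J$, $N$ and $1/h$ can all be taken polynomial in $S/\eta$. The mean number of trials is at most $eNS^2$, and each costs at most $c(1+Y/h)$ operations. This gives the stated cost and completes the proof of the main result.

### 6.4 Comparison with the standard MMC

The three algorithms of [1] produce the same distribution of unweighted events. The probability per unit $\ln x$ of ending at $(f_*,X)$ is $XF_*$ divided by the total momentum. By (10) and (12), it is at most

$$
c\,X^{1-\omega}\exp\big[c(\ell^2+\sqrt{\ell Y})\big].
$$

At fixed $T$, a bin of bounded width in $\ln x$ therefore receives one event in at least $X^{-(1-\omega)+o(1)}$. With merging, every event ends exactly at $X$, and its cost is a power of $\ln(1/X)$.

In cases (C) and (C′), the transverse momenta near the hard end are of order $Xe^T$. Lowering $X$ at a fixed hard scale thus increases $T$ as well. The main result covers this limit too, because $S$ grows only linearly with $\ln(1/X)$.

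## 7 Summary

We have modified the veto algorithm so that it follows both outcomes of each trial and keeps one parton per cell of flavour and $\ln x$. The algorithm solves the evolution equation at a predefined final state without bias, for any choice of its technical parameters. It needs no evolved PDFs, no form-factors and no limit on the number of quark–gluon transitions. For all the kernels of [1], we proved that bounded weights and exactly distributed unweighted cascades are obtained in polynomial time.

The guarantee has limits. It is proved for $X\le1/2$, for non-negative kernels with properties (P1)–(P3), and for inputs obeying (8). The CCFM non-Sudakov form-factor is not included. The constants follow from the kernels and the input, but we have not evaluated them, and the degree of the polynomial is large. We therefore make no claim about speed relative to existing programs at present collider energies. Finding efficient practical values of $N$ and $h$ requires a numerical study.
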